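# Improved limits on Lorentz and CPT violation for quarks and gluons from ²¹Ne and photon birefringence

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive new limits on Lorentz- and CPT-violating quark and gluon operators of mass-dimension five. The axial quark-gluon tensor $D$ does not shift the energy of a free nucleon in QCD, and projected sensitivities to it have stopped at $10^{-17}$–$10^{-18}$ GeV$^{-1}$. We prove that it shifts nuclear levels only through a quadrupole term, and we calculate this term for ²¹Ne. With naive dimensional analysis for one pion-nucleon coupling, comagnetometer data bound four isoscalar components at $10^{-28}$ GeV$^{-1}$ and nine more at $10^{-23}$ GeV$^{-1}$ or better. The gluon tensor $H$ makes the vacuum birefringent. Barring cancellations, gamma-ray polarimetry bounds each of its sixteen components by $4\times10^{-30}$ GeV$^{-1}$. We also identify the leading nucleon low-energy constants with moments of spin-dependent parton distributions.

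## I. Introduction

Possible violations of Lorentz and CPT symmetry are described at low energy by the Standard-Model Extension [1,2]. Its dimension-five operators, classified by Bolokhov and Pospelov [3], have a natural benchmark size $1/M_{\rm Pl}=8\times10^{-20}$ GeV$^{-1}$. When they contain quarks or gluons, comparison with precision experiments requires hadronic matrix elements.

Noordmans, de Vries, and Timmermans [4] constructed the chiral Lagrangian for three such operators, with coefficients $C$, $D$, and $H$. Using naive dimensional analysis (NDA), they bounded part of $C$ and nine of the sixteen components of $H$, the latter between $10^{-33}$ and $10^{-27}$ GeV$^{-1}$. For $D$ they found no nucleon two-point function. They projected a sensitivity of at best $10^{-17}$ GeV$^{-1}$, later quoted as $10^{-18}$ GeV$^{-1}$ [5]. They also derived the Lorentz-violating one-pion-exchange potential and proposed its study in the deuteron as a route to better limits.

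Later work treated other operators in chiral perturbation theory [6,7] and in hard scattering [8]. To our knowledge, no nuclear matrix element of $D$ has been calculated and no limit on $D$ has reached the Planck scale.

Here we obtain such limits from existing data, and we complete the coverage of $H$. We build on two earlier ideas. Flambaum and Romalis [9] used ²¹Ne to test the isotropy of an interaction between nucleons, in their case the Coulomb force. Gagnon and Moore [10] related the dispersion relation of a particle to its parton content, and Ref. [3] gives the renormalization-group mixing of the operators that modify dispersion relations.

Section II contains a selection rule, the low-energy constants, and the relevant pion interactions. In Section III we calculate the energy shifts of ²¹Ne and of the photon. Section IV gives the limits and Section V a summary. Two calculations are deferred to the appendices.

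## II. The Lorentz-violating effective Lagrangian

### A. Quark and gluon operators

We consider the Lagrangian [3,4]

$$
\mathcal L=\sum_{q=u,d}\left[C^q_{\mu\nu\rho}\,\bar q\gamma^\mu G^{\rho\nu}q+D^q_{\mu\nu\rho}\,\bar q\gamma^\mu\gamma^5G^{\rho\nu}q\right]+H_{\mu\nu\rho}\,{\rm Tr}\big(G^{\mu\lambda}D^\nu\tilde G^\rho{}_\lambda\big).\tag{1}
$$

The tensor $H$ is symmetric and traceless. For $X=C,D$ we write $X^\pm=(X^u\pm X^d)/2$ and keep only the part antisymmetric in $\nu\rho$, which is traceless and has vanishing cyclic sum. These constraints are solved by

$$
\begin{aligned}
X_{00k}&=U_k, & X_{i0j}&=R_{ij}+\tfrac12\epsilon_{ijk}W_k,\\
X_{0ij}&=\epsilon_{ijk}W_k, & X_{ijk}&=\epsilon_{jkl}\big(Q_{il}-\tfrac12\epsilon_{ilm}U_m\big),
\end{aligned}\tag{2}
$$

with $R$ and $Q$ symmetric and traceless. This gives $3+3+5+5=16$ components. In terms of the chromoelectric and chromomagnetic fields, each quark term becomes

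$$
\mathbf U\cdot(2j^0\mathbf E-\mathbf j\times\mathbf B)+\mathbf W\cdot(2j^0\mathbf B+\mathbf j\times\mathbf E)+2R_{ik}\,j^iE^k+2Q_{ik}\,j^iB^k .\tag{3}
$$

Here $j^\mu$ is the vector color current for $C$ and the axial one for $D$, and color is summed. Table I lists the parity and time-reversal properties.

**Table I.** $(P,T)$ of the operators multiplying each coefficient in Eq. (3).

| | $U$ | $W$ | $R$ | $Q$ |
|---|---|---|---|---|
| Rotational rank | 1 | 1 | 2 | 2 |
| $C$ | $(-,+)$ | $(+,-)$ | $(+,-)$ | $(-,+)$ |
| $D$ | $(+,+)$ | $(-,-)$ | $(-,-)$ | $(+,+)$ |

These properties imply a selection rule. Consider an isolated level of angular momentum $J$, at rest and in zero external field. *To first order in $D$, and to all orders in the $P$- and $T$-conserving interactions, its effective Hamiltonian is*

$$
\delta H=\frac{2}{J(2J-1)}\,\mathcal E_{ij}J_iJ_j ,\tag{4}
$$

*where $\mathcal E_{ij}$ is a linear combination of the tensors $Q^+_{ij}$ and $Q^-_{ij}$ of $D^\pm$. There is no shift for $J<1$.*

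To prove this, note that the first-order Hamiltonian is $-\int d^3x\,\mathcal L$ restricted to the multiplet. By the Wigner–Eckart theorem, a Hermitian operator of rank $k$ restricts to a real multiple of the rank-$k$ polynomial in $\mathbf J$. That polynomial has $P=+$ and $T=(-1)^k$, so the multiple vanishes unless the operator has the same signs. For $D$ only $Q$ qualifies, which gives Eq. (4). For $C$ only $W$ qualifies.

In particular, the leading $D^-$ potential of Ref. [4] is proportional to $\mathbf W^-$ and gives no first-order shift in any nucleus, including the deuteron. From now on $U$, $W$, $R$, and $Q$ refer to $D$.

Our main target is $D^+$. The left-handed quarks couple to $C^q-D^q$, so $SU(2)_L$ invariance gives $D^-=C^-$ at the weak scale when flavor mixing is neglected. Gauge invariance does not tie $D^+$ to $C$ in this way.

### B. Nucleon and pion operators

In the nucleon rest frame, the two-point terms of Ref. [4] are

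$$
\mathcal L_N=2\bar N\sigma_k\left[\epsilon_{ijk}\big(c^+C^+_{0ij}+c^-\tau_3C^-_{0ij}\big)+hH_{k00}\right]N .\tag{5}
$$

Here and in the matrix elements below we suppress convention-dependent overall signs. NDA suggests $c^\pm\sim0.2$ GeV² and $h\sim1$ GeV². Both can instead be expressed through quantities that have been studied in QCD.

The $C$ operator defines the twist-three moment $d_2$ [11,12]. We use the normalization of Ref. [12], with $s^2=-1$ and states normalized to $2E$. For the proton,

$$
\langle p,s|\bar q\gamma^\mu g_sG^{\rho\nu}q|p,s\rangle=2m_N\,d_2^{(q)}\,p^\mu\epsilon^{\rho\nu\alpha\beta}p_\alpha s_\beta ,\tag{6}
$$

up to terms annihilated by $C_{\mu\nu\rho}$. The $H$ operator is the twist-two operator for the third moment of the gluon helicity distribution [13]:

$$
H_{\mu\nu\rho}\langle p,s|{\rm Tr}\,G^{\mu\lambda}D^\nu\tilde G^\rho{}_\lambda|p,s\rangle=m_N\,\Delta g_3\,H_{\mu\nu\rho}s^\mu p^\nu p^\rho,\qquad \Delta g_3=\int_0^1dx\,x^2\Delta g(x).\tag{7}
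$$

Evaluating these at rest, dividing by $2m_N$, and using isospin symmetry for the neutron, we find

$$
c^\pm=\frac{m_N^2}{2g_s}\big(d_2^{(u)}\pm d_2^{(d)}\big),\qquad h=\frac{m_N^2}{4}\,\Delta g_3 .\tag{8}
$$

These relations hold to all orders in QCD, with all quantities taken at a common scale and in a common scheme.

The lattice calculation of Ref. [12] gives $d_2^{(u)}=0.025(4)(12)$ and $d_2^{(d)}=-0.0081(25)(138)$ at $\mu^2=5$ GeV² (connected diagrams, RI′-MOM scheme). With $g_s\simeq1.9$ this yields $c^+\simeq0.004(4)$ GeV² and $c^-\simeq0.008(4)$ GeV². A more recent calculation finds the isovector moment compatible with zero [14].

For $h$, positivity and the Cauchy–Schwarz inequality give

$$
|\Delta g_3|\le\langle x^2\rangle_g\le\big(\langle x\rangle_g\langle x^3\rangle_g\big)^{1/2}.
$$

With $\langle x\rangle_g\simeq0.41$ and $\langle x^3\rangle_g/\langle x\rangle_g=0.025(12)$ at 2 GeV [15], we get $|h|\lesssim0.02$ GeV².

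The clock limits of Ref. [4] should therefore be relaxed by at least an order of magnitude for $C$, and by a factor of about fifty or more for $H$.

For $D^+$, the selection rule leaves one relevant pion-nucleon term at leading order. It makes the usual coupling anisotropic:

$$
\mathcal L_{\pi N}=\frac{g_A}{F_\pi}(\delta_{ij}+\varepsilon_{ij})\,\bar N\sigma_i\,\boldsymbol\tau\cdot\nabla_j\boldsymbol\pi\,N,\qquad\varepsilon_{ij}=\lambda\,Q^+_{ij},\tag{9}
$$

with $g_A=1.27$ and $F_\pi=185$ MeV. In terms of the constant $d_1^+$ of Ref. [4], $|\lambda|=4|d_1^+|/g_A$. The NDA estimate $d_1^+\sim F_\pi$ made there would give $|\lambda|\sim3F_\pi$. We use the smaller value $|\lambda|=F_\pi$.

### C. A pion loop with weak interactions

Time reversal alone does not forbid a dipole shift from $\mathbf W$. Hadronic parity violation can therefore generate a nucleon two-point function from $D$. The nonderivative $D^-$ vertex [4] and the weak pion-nucleon vertex [16] have the same isospin structure:

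$$
\mathcal L=-\bar N\,\Gamma\,(\boldsymbol\tau\times\boldsymbol\pi)_3N,\qquad\Gamma=\frac{h_\pi^1}{\sqrt2}+\frac{4d^-}{F_\pi}\,\boldsymbol\sigma\cdot\mathbf W^- .\tag{10}
$$

Chiral symmetry gives $d^-=2c^-$ [4]. Emission and reabsorption of the two pion components shifts the energy of a static nucleon by

$$
-2\Gamma^2\int\frac{d^3k}{(2\pi)^3}\frac{1}{2(\mathbf k^2+m_\pi^2)}=\frac{m_\pi}{4\pi}\,\Gamma^2
$$

in dimensional regularization. The cross term is isoscalar:

$$
\delta H_N=2\eta\,d^-\,\boldsymbol\sigma\cdot\mathbf W^-,\qquad\eta=\frac{h_\pi^1m_\pi}{\sqrt2\,\pi F_\pi}\simeq4.4\times10^{-8}.\tag{11}
$$

We used the central value of $h_\pi^1=(2.6\pm1.2)\times10^{-7}$ [17]. A short-distance term also contributes and may be larger. It is analytic in the quark masses, whereas Eq. (11) is not, so a cancellation between them would be accidental.

### D. The nucleon-nucleon potential

From Eq. (9), the part of the leading $D^+$ potential that can shift a level is

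$$
\delta V=-\frac{g_A^2}{F_\pi^2}\,\boldsymbol\tau_1\!\cdot\!\boldsymbol\tau_2\,\frac{\varepsilon_{ij}k_j\,(\sigma_{1i}\,\boldsymbol\sigma_2\!\cdot\!\mathbf k+\sigma_{2i}\,\boldsymbol\sigma_1\!\cdot\!\mathbf k)}{\mathbf k^2+m_\pi^2}+\varepsilon_{ij}\sigma_{1i}\sigma_{2j}\,(C_1+C_2\,\boldsymbol\tau_1\!\cdot\!\boldsymbol\tau_2).\tag{12}
$$

The pion term is contained in the potential of Ref. [4]. The contact constants $C_{1,2}$ enter at the same order and are unknown, but they drop out of the mean-field calculation below.

## III. Energy shifts with Lorentz violation

### A. The ²¹Ne nucleus

Consider a nucleon in a spatial orbital $a$, interacting with an orbital $n$ that is occupied in all four spin-isospin states. The direct terms of Eq. (12) vanish because ${\rm tr}\,\sigma_i=0$. The contact exchange term vanishes because $\varepsilon_{ij}\sigma_i\sigma_j=0$. For the pion exchange term we use $\boldsymbol\tau^2=3$ and $\{\sigma_i,\boldsymbol\sigma\cdot\mathbf k\}=2k_i$, and obtain

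$$
\delta E_{an}=\frac{6g_A^2}{F_\pi^2}\int\frac{d^3k}{(2\pi)^3}\,\frac{\varepsilon_{ij}k_ik_j}{\mathbf k^2+m_\pi^2}\,\big|\langle a|e^{i\mathbf k\cdot\mathbf r}|n\rangle\big|^2 .\tag{13}
$$

Define the nuclear matrix element $K$ by $\mathcal E_{ij}=K\varepsilon_{ij}$. We evaluate it in two ways.

*Deformed oscillator.* We describe ²¹Ne as a rotor built on an axially symmetric oscillator [18]. The core fills the five spatial orbitals $(n_\perp,n_3)=(0,0),(0,1),(0,2)$ and $(1,0)$, the last being twofold. The valence neutron occupies the Nilsson orbital $[211]\tfrac32$, with $(n_\perp,n_3)=(1,1)$. For the $J=3/2$ band head, a rank-two intrinsic moment is multiplied by $J(2J-1)/[(J+1)(2J+3)]=1/5$.

Let the oscillator lengths satisfy $b_\perp^2b_3=b^3$ and $b_3^2/b_\perp^2=r$. We take the standard value $b^2=3.2$ fm², corresponding to $\hbar\omega=13$ MeV. The choice $r=1.45$ gives the electric quadrupole moment $\tfrac25(11b_3^2-7b_\perp^2)=10.1$ fm², in agreement with the measured $10.3(8)$ fm² quoted in Ref. [19].

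A useful test of this wave function is the momentum quadrupole $M=\langle\sum(2p_z^2-p_x^2-p_y^2)\rangle$. We find

$$
\frac{M}{m_N}=\frac{2}{5m_N}\left(\frac{23.5}{b_3^2}-\frac{15}{b_\perp^2}\right)=7.1\ {\rm MeV}.
$$

The shell-model and Hartree–Fock–Bogoliubov calculations of Brown *et al.* [19] give $3(1)$ MeV for protons and $5(2)$ MeV for neutrons, whose sum agrees.

Summing Eq. (13) over all pairs, as shown in Appendix A, gives

$$
K=\frac15\,\frac{6g_A^2}{F_\pi^2}\,\frac{\mathcal I(r)}{(2\pi)^{3/2}b^3}=4.82\ {\rm MeV}\times\mathcal I(r)=2.0\ {\rm MeV},\tag{14}
$$

where $\mathcal I(1.45)=0.415$.

*Local-density approximation.* Take $a$ to be a plane wave of momentum $\mathbf p$ on the Fermi surface of symmetric nuclear matter, and sum $n$ over the Fermi sea. The integration region is $k<2k_F\cos\theta$, with $\theta$ the angle between $\mathbf k$ and $\mathbf p$. The azimuthal average of $\varepsilon_{ij}\hat k_i\hat k_j$ is $\varepsilon_{ij}\hat p_i\hat p_jP_2(\cos\theta)$. With $y=k/2k_F$, $a_\pi=m_\pi^2/4k_F^2$, and $\int_y^1P_2(c)\,dc=(y-y^3)/2$, the single-particle shift is

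$$
\frac{6g_A^2k_F}{\pi^2F_\pi^2}\,\varepsilon_{ij}p_ip_j\int_0^1dy\,\frac{y^5(1-y^2)}{y^2+a_\pi}\equiv\kappa\,\frac{\varepsilon_{ij}p_ip_j}{m_N},\tag{15}
$$

where

$$
\kappa=\frac{g_A^2m_Nk_F}{2\pi^2F_\pi^2}\left[1-3a_\pi-6a_\pi^2+6a_\pi^2(1+a_\pi)\ln\Big(1+\frac1{a_\pi}\Big)\right].\tag{16}
$$

A bound nucleon thus behaves as if it had the minimal-SME coefficient $c_{ij}=-\kappa\varepsilon_{ij}$, although a free nucleon is unaffected. At a mean density of $0.10$ fm⁻³ we have $k_F=225$ MeV and $\kappa=0.41$. With $M/m_N=8$ MeV from Ref. [19], this gives $K=\kappa M/2m_N=1.6$ MeV.

The two evaluations agree, and we adopt $K=2$ MeV. Both omit short-range and tensor correlations and departures from spin saturation. The result is also sensitive to the deformation, for which the measured quadrupole moment allows $1.39\lesssim r\lesssim1.55$. Even at $r=47/30$, where $M$ vanishes, Eq. (14) gives $K=0.6$ MeV. We regard $K$ as uncertain by a factor of about three.

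### B. The photon

Equation (7) also applies to a photon of momentum $k^\mu=\omega n^\mu$ and helicity $\pm1$, with $m_Ns^\mu$ replaced by $\pm k^\mu$. The two helicities are shifted oppositely:

$$
\delta\omega=\pm\tfrac12\,\Delta g_3^\gamma(\mu)\,\omega^2\,H_{\alpha\beta\gamma}(\mu)\,n^\alpha n^\beta n^\gamma .\tag{17}
$$

Here $\Delta g_3^\gamma$ is the third moment of the photon's gluon helicity distribution. As a check on the normalization, a free gluon has $\Delta g_3=1$, and Eq. (17) then reproduces the Myers–Pospelov dispersion relation [20] for the operator in Eq. (1).

Expand $H_{\alpha\beta\gamma}n^\alpha n^\beta n^\gamma=\sum_{j\le3}\sum_mH_{jm}Y_{jm}$ in the direction of the source. The sixteen real numbers in $H_{jm}$ determine $H$. Indeed, a cubic form that vanishes on the light cone is divisible by $k^2$ and is therefore a pure trace. Comparison with the standard photon coefficients [21] gives

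$$
\big|k^{(5)}_{(V)jm}\big|=\tfrac12\big|\Delta g_3^\gamma\,H_{jm}\big| .\tag{18}
$$

Every component of $H$ contributes, with no suppression by the Earth's velocity.

We define $H$ at $\mu=M_Z$, near the upper end of the range of validity of Eq. (1), and set other Lorentz-violating coefficients to zero there. Leading-order evolution from $\mu_0=5$ GeV, given in Appendix B, yields

$$
\Delta g_3^\gamma(M_Z)=0.027\,\alpha+0.042\,\Delta\Sigma_3^\gamma(\mu_0)+0.42\,\Delta g_3^\gamma(\mu_0),\tag{19}
$$

where $\Delta\Sigma_3^\gamma$ is the corresponding quark-singlet moment. The first term equals $2.0\times10^{-4}$ and needs no hadronic input. We keep only this term and assume that the other two do not cancel it. Perturbative evolution below 5 GeV adds to it with the same sign.

## IV. Experimental constraints

### A. The ²¹Ne comagnetometer

Smiciklas *et al.* [22] searched for sidereal variations of the quadrupole splitting of ²¹Ne. They expressed their results as neutron coefficients $c^n_{ij}$, using $\delta H=-c_{ij}p_ip_j/m_N$ and a Schmidt-model value equivalent to $M/m_N=-4$ MeV. Undoing this conversion gives $\mathcal E_{ij}=(2\ {\rm MeV})\,c^n_{ij}$. In the Sun-centered frame and in units of $10^{-32}$ GeV, their results are

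$$
\begin{aligned}
\mathcal E_{YZ}&=4.8\pm4.4, & \mathcal E_{XZ}&=-2.8\pm3.4,\\
\mathcal E_{XY}&=-1.2\pm1.4, & \tfrac12(\mathcal E_{XX}-\mathcal E_{YY})&=1.4\pm1.7 .
\end{aligned}\tag{20}
$$

These values do not depend on a nuclear model.

For a symmetric traceless tensor, define the amplitudes of the first and second sidereal harmonics by

$$
|T|_1^2=T_{XZ}^2+T_{YZ}^2,\qquad|T|_2^2=T_{XY}^2+\tfrac14(T_{XX}-T_{YY})^2 .
$$

Adding one standard deviation to the magnitude of each entry in Eq. (20) gives $|\mathcal E|_1<1.1\times10^{-31}$ GeV and $|\mathcal E|_2<4\times10^{-32}$ GeV. The anisotropy of the pion-nucleon coupling therefore obeys

$$
|\varepsilon|_1<6\times10^{-29},\qquad|\varepsilon|_2<2\times10^{-29}.\tag{21}
$$

No NDA estimate has been used up to this point. With $|\lambda|=F_\pi$ we obtain

$$
|Q^+|_1<3\times10^{-28}\ {\rm GeV}^{-1},\qquad|Q^+|_2<1.1\times10^{-28}\ {\rm GeV}^{-1}.\tag{22}
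$$

The Earth's orbital velocity $\boldsymbol\beta$ gives access to eight more components. To first order, the tensor in the Earth's rest frame is

$$
X'_{ijk}=X_{ijk}+\beta_iX_{0jk}+\beta_jX_{i0k}+\beta_kX_{ij0}.
$$

Inserting Eq. (2) gives

$$
Q'_{il}=Q_{il}+\tfrac34(\beta_iW_l+\beta_lW_i)-\tfrac12\delta_{il}\,\boldsymbol\beta\cdot\mathbf W+\tfrac12\beta_j(\epsilon_{ljk}R_{ik}+\epsilon_{ijk}R_{lk}).\tag{23}
$$

Equation (20) averages daily fits over three months, so $\boldsymbol\beta$ is replaced by a weighted mean over a quarter of the orbit. For any starting date and any nonnegative weights, this mean lies in the ecliptic and has length at least $\beta_\oplus\cos45^\circ$. Its equatorial part thus satisfies

$$
\beta_\perp\ge\beta_\oplus\cos45^\circ\cos23.4^\circ>6\times10^{-5}.
$$

We take the two quadratures of a given harmonic to have the same daily weights. With one group of components nonzero at a time, Eq. (23) then gives

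$$
\begin{aligned}
|Q'|_1&=\tfrac34\beta_\perp|W_Z|,\quad\tfrac34\beta_\perp|R_{ZZ}|,\quad\text{or}\quad\tfrac12\beta_\perp|R|_2,\\
|Q'|_2&=\tfrac34\beta_\perp\big(W_X^2+W_Y^2\big)^{1/2}\quad\text{or}\quad\tfrac12\beta_\perp|R|_1 .
\end{aligned}\tag{24}
$$

The resulting limits are in Table II.

The component $Q_{ZZ}$ gives a constant signal, for which Ref. [22] reports no limit. We can infer a rough one, because this signal adds to the $2.63$ pT produced by the Earth's rotation. The observed size of that signal agreed with the independent calibration to 10%, so an extra contribution of either sign is below about 6 pT.

At the colatitude $\chi=49.6^\circ$, the measured laboratory component is $\tfrac32\sin\chi\cos\chi\,\mathcal E_{ZZ}$. One fT corresponds to $7.1\times10^{-32}$ GeV. Hence $|\mathcal E_{ZZ}|\lesssim6\times10^{-28}$ GeV.

**Table II.** Order-of-magnitude limits on $D^+$, with one row nonzero at a time. All entries scale as $(F_\pi/|\lambda|)(2\ {\rm MeV}/K)$.

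| Components | Number | Limit in GeV⁻¹ |
|---|---|---|
| $Q_{XY},\ \tfrac12(Q_{XX}-Q_{YY})$ | 2 | $1\times10^{-28}$ |
| $Q_{XZ},\ Q_{YZ}$ | 2 | $3\times10^{-28}$ |
| $Q_{ZZ}$ (from the constant signal) | 1 | $2\times10^{-24}$ |
| $W_X,\ W_Y$ | 2 | $3\times10^{-24}$ |
| $R_{XZ},\ R_{YZ}$ | 2 | $4\times10^{-24}$ |
| $W_Z$ | 1 | $7\times10^{-24}$ |
| $R_{ZZ}$ | 1 | $7\times10^{-24}$ |
| $R_{XY},\ \tfrac12(R_{XX}-R_{YY})$ | 2 | $1\times10^{-23}$ |

Section II B showed that NDA can overestimate a constant substantially, and the same may be true of $\lambda$. However, the product $\lambda K$ would have to be nearly $10^4$ times smaller before any entry rose to $1/M_{\rm Pl}$. For the four best entries the factor exceeds $10^8$.

### B. Spin-1/2 comagnetometers

Write the nucleon Hamiltonian as $-2\boldsymbol\sigma\cdot\boldsymbol\xi$. The ³He/¹²⁹Xe experiment [23], as interpreted in Ref. [4], gives $|\xi_n+0.2\,\xi_p|<7.7\times10^{-34}$ GeV for the $X$ and $Y$ directions. Equation (11) has $\boldsymbol\xi_n=\boldsymbol\xi_p=-\eta\,d^-\mathbf W^-$. Barring a cancellation with the short-distance term,

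$$
|d^-W^-_{X,Y}|\lesssim1.5\times10^{-26}\ {\rm GeV}.\tag{25}
$$

For the central lattice value $d^-=2c^-\simeq0.015$ GeV², this corresponds to $10^{-24}$ GeV⁻¹. The conversion is provisional, because $c^-$ has not been established to be nonzero and $h_\pi^1$ is known only at the two-sigma level.

### C. Vacuum birefringence

Kostelecký and Mewes [21] bound $|\sum_{jm}Y_{jm}(\theta,\phi)\,k^{(5)}_{(V)jm}|$ using polarized gamma-ray bursts. We use two of their limits:

- GRB 100826A, at $(112^\circ,279^\circ)$: $7\times10^{-35}$ GeV⁻¹.
- GRB 110721A, at $(129^\circ,333^\circ)$: $1\times10^{-34}$ GeV⁻¹.

For $m>0$, the real and imaginary parts of a coefficient enter with weights $2|{\rm Re}\,Y_{jm}|$ and $2|{\rm Im}\,Y_{jm}|$. For $m=0$ the weight is $|Y_{j0}|$. The three real parts with $m=1$ have weights above $0.43$ for the second burst. The other thirteen have weights above $0.175$ for the first.

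Each photon component is therefore below $4\times10^{-34}$ GeV⁻¹ when taken alone. Equations (18) and (19) give

$$
|{\rm Re}\,H_{jm}(M_Z)|,\ |{\rm Im}\,H_{jm}(M_Z)|\lesssim4\times10^{-30}\ {\rm GeV}^{-1}\qquad(j=0,1,2,3).\tag{26}
$$

This covers the seven components that Ref. [4] left unbounded. Apart from the difference in basis and scale, it also improves on the six boost-dependent limits of $10^{-28}$–$10^{-27}$ GeV⁻¹ quoted there, even before these are relaxed according to Eq. (8).

Optical polarimetry of many sources constrains all sixteen photon coefficients simultaneously, to below $7\times10^{-26}$ GeV⁻¹ [24]. It follows that $|H_{jm}|\lesssim7\times10^{-22}$ GeV⁻¹ even when cancellations among the components of $H$ are allowed.

## V. Summary and outlook

We have shown that the axial quark-gluon tensor $D$ acts on nuclear levels as a pure quadrupole. In the nuclear medium its isoscalar part gives nucleons an anisotropic effective mass. Existing ²¹Ne data then bound thirteen of the sixteen components of $D^+$ beyond the Planck scale. The best limits lie about ten orders of magnitude below the projections of Refs. [4,5]. Photon birefringence bounds all sixteen components of $H$.

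The selection rule (4) and the matching relations (8) and (18) do not depend on a hadronic model. The numerical limits need further input. Those on $D^+$ use a mean-field nuclear matrix element and NDA for $\lambda$. Those on $D^-$ and $H$ assume that a calculated term is not cancelled by an uncalculated one. As usual, we have also excluded cancellations between different operators.

The three components $\mathbf U^+$ enter the ²¹Ne signal only at second order in the Earth's velocity, and we have not bounded them. The most useful next steps are a lattice calculation of $\lambda$ and a correlated many-body calculation of Eq. (12) in ²¹Ne. A year-long ²¹Ne data set would separate $Q$, $W$, and $R$ through their annual modulation.

## Appendix A: The exchange integral for ²¹Ne

Let $x=k_\perp^2b_\perp^2/2$ and $z=k_3^2b_3^2/2$. Along the symmetry axis,

$$
|\langle n|e^{ik_3r_3}|m\rangle|^2=e^{-z}f_{mn},\qquad f_{mn}=f_{nm}=\frac{m!}{n!}\,z^{n-m}\big[L_m^{n-m}(z)\big]^2\quad(n\ge m).
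$$

The cases needed are

$$
\begin{aligned}
f_{00}&=1, & f_{01}&=z, & f_{02}&=\tfrac12z^2,\\
f_{11}&=(1-z)^2, & f_{12}&=\tfrac12z(2-z)^2, & f_{22}&=(1-2z+\tfrac12z^2)^2 .
\end{aligned}
$$

In the transverse plane we omit a common factor $e^{-x}$. The squared matrix element between $n_\perp=0$ and one circular $n_\perp=1$ state is $x/2$. Between one such state and both $n_\perp=1$ states, the squares sum to $1-x+x^2/2$.

The core-core and valence-core sums are therefore $e^{-x-z}$ times

$$
P_{cc}=\sum_{m,n=0}^2f_{mn}+2x\sum_{n=0}^2f_{0n}+2-2x+x^2,\qquad
P_{vc}=\frac x2\sum_{n=0}^2f_{1n}+\Big(1-x+\frac{x^2}2\Big)z .
$$

Each core orbital holds four nucleons and each pair is counted once, so Eq. (13) requires $P=2P_{cc}+P_{vc}$:

$$
P=10+\tfrac12x+z+2x^2+\tfrac72xz+6z^2+\tfrac12x^2z+\tfrac32xz^2-2z^3+\tfrac14xz^3+\tfrac12z^4\equiv\sum_{l,n}p_{ln}x^lz^n .\tag{A1}
$$

Axial symmetry replaces $\varepsilon_{ij}k_ik_j$ by $\varepsilon_{33}(k_3^2-k_\perp^2/2)$. This gives Eq. (14) with

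$$
\mathcal I=\int_0^\infty dx\int_0^\infty\frac{dz}{\sqrt{\pi z}}\;e^{-x-z}\,\frac{z/r-x/2}{z/r+x+\zeta}\,P(x,z),\qquad\zeta=\tfrac12m_\pi^2b_\perp^2 .\tag{A2}
$$

Write the denominator as $\int_0^\infty dt\,e^{-t(z/r+x+\zeta)}$. The $x$ and $z$ integrals are then Gamma functions. With $A=1/(1+t)$ and $B=rA/[1+(r-1)A]$, we obtain $\mathcal I=\tfrac12\int_0^1F(A)\,dA$, where

$$
F(A)=\sqrt B\,e^{-\zeta(1-A)/A}\sum_{l,n}p_{ln}\,l!\,\frac{\Gamma(n+\frac12)}{\sqrt\pi}\,A^lB^n\left[\frac{2n+1}{1+(r-1)A}-(l+1)\right].\tag{A3}
$$

For $m_\pi=138$ MeV, the integrand and the result of Simpson's rule are as follows, with $F(0)=0$.

| $r$ | $\zeta$ | $F(\tfrac14)$ | $F(\tfrac12)$ | $F(\tfrac34)$ | $F(1)$ | $\mathcal I$ |
|---|---|---|---|---|---|---|
| 1.45 | 0.691 | 0.003 | 0.248 | 1.389 | 3.893 | 0.415 |
| 47/30 | 0.674 | −0.003 | 0.036 | 0.490 | 0.943 | 0.12 |

Halving the step for $r=1.45$ changes $\mathcal I$ by about $0.001$.

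## Appendix B: Gluon helicity in the photon

We use the leading-order polarized evolution equations for the photon [25]. The $x^2$ moments of the kernels are

$$
\Delta P_{qq}=-\tfrac{25}{12}C_F,\qquad 2n_f\Delta P_{qg}=\tfrac16n_f,\qquad\Delta P_{gq}=\tfrac5{12}C_F,\qquad\Delta P_{gg}=-\tfrac{10}3C_A+\tfrac12\beta_0 .
$$

The photon-to-quark source is $2N_c\sum_qe_q^2\int_0^1x^2(2x-1)\,dx=\sum_qe_q^2$. For $n_f=5$ we have $\beta_0=23/3$, and

$$
\frac{d}{d\ln\mu^2}\begin{pmatrix}\Delta\Sigma_3^\gamma\\ \Delta g_3^\gamma\end{pmatrix}=\frac{\alpha}{2\pi}\begin{pmatrix}11/9\\0\end{pmatrix}+\frac{\alpha_s}{2\pi}\begin{pmatrix}-25/9&5/6\\5/9&-37/6\end{pmatrix}\begin{pmatrix}\Delta\Sigma_3^\gamma\\ \Delta g_3^\gamma\end{pmatrix}.\tag{B1}
$$

The matrix has eigenvalues $\gamma_1=-2.646$ and $\gamma_2=-6.298$. Set $a_i=-2\gamma_i/\beta_0$, so that $a_1=0.690$ and $a_2=1.643$, and let $L=\alpha_s(\mu)/\alpha_s(\mu_0)$. The gluon row of the homogeneous evolution matrix is

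$$
\mathcal U_{g\Sigma}=\frac59\,\frac{L^{a_1}-L^{a_2}}{\gamma_1-\gamma_2},\qquad
\mathcal U_{gg}=\frac{(\Delta P_{gg}-\gamma_2)L^{a_1}-(\Delta P_{gg}-\gamma_1)L^{a_2}}{\gamma_1-\gamma_2}.\tag{B2}
$$

Integrating the source with $d\ln\mu^2=(4\pi/\beta_0)\,d(1/\alpha_s)$ gives the inhomogeneous term

$$
\frac{22\,\alpha}{9\beta_0\,\alpha_s(\mu)}\;\frac{5/9}{\gamma_1-\gamma_2}\left[\frac{1-L^{1+a_1}}{1+a_1}-\frac{1-L^{1+a_2}}{1+a_2}\right].\tag{B3}
$$

For $\alpha_s(M_Z)=0.118$, one-loop running to 5 GeV gives $L=0.582$. The bracket equals $0.0668$, so Eq. (B3) equals $0.027\alpha$. Equation (B2) gives $\mathcal U_{g\Sigma}=0.042$ and $\mathcal U_{gg}=0.42$, which establishes Eq. (19).

The source and the off-diagonal kernels are positive for any $n_f$. Starting the perturbative evolution at a lower scale can therefore only increase the calculated term.
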